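\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GP}{P_n^{\a,\b,M,N}(x)}
\newcommand{\uu}[1]{\langle u,#1\rangle}

\begin{document}

\title{Fractional differential equations for generalized Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study equations $Ly=\La_ny$ for orthogonal polynomials, where $L$ is built
from polynomials and weighted Riemann--Liouville derivatives based at $-1$ and
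$1$. The differential equation of J.~and R.~Koekoek for the generalized Jacobi
polynomials $\GP$ has infinite order as soon as an endpoint with a noninteger
exponent carries a mass. We show that for all $\a>-1$ and $\b>-1$ it is a
fractional differential equation with four explicit terms, of orders
$$2,\quad 2\b+4,\quad 2\a+4\quad\textrm{and}\quad 2\a+2\b+6.$$
These terms are balanced: their left and right orders differ by an integer.
Our main result is a converse. The orthogonal polynomials of a real moment
functional are eigenfunctions of a balanced operator whose eigenvalues grow
like a noninteger power of $n$ if and only if the functional is a multiple of
$(1-x)^{\a}(1+x)^{\b}$ plus a distribution supported at $\pm1$, where $\a$ and
$\b$ are any real numbers other than negative integers. Nothing is assumed
about positivity or support. In the positive case exactly the generalized
Jacobi polynomials occur. An example shows that the word `balanced' cannot be
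omitted.
\end{abstract}

\vfill

\begin{tabular}{ll}
Keywords : & Fractional differential equations, Generalized Jacobi polynomials,\\
& Bochner--Krall problem.\\[5mm]
\multicolumn{2}{l}{2020 Mathematics Subject Classification :
Primary 33C45 ; Secondary 26A33, 34A35, 42C05.}
\end{tabular}

\newpage

\section{Introduction}

The generalized Jacobi polynomials $\GP$ of T.H.~Koornwinder \cite{Koorn}
are the orthogonal polynomials of the measure
\begin{equation}\label{weight}
\frac{\G(\a+\b+2)}{2^{\a+\b+1}\G(\a+1)\G(\b+1)}(1-x)^{\a}(1+x)^{\b}
+M\delta(x+1)+N\delta(x-1)
\end{equation}
on $[-1,1]$. Here $\a,\b>-1$ and $M,N\ge0$. In \cite{KK} J.~Koekoek and
R.~Koekoek proved that they satisfy a unique equation
\begin{equation}\label{DV}
\sum_{i=0}^{\infty}\left[Ma_i+Nb_i+MNc_i\right]D^iy-L_0y+n(n+\a+\b+1)y=0,
\end{equation}
where $D=d/dx$,
$$L_0=(x^2-1)D^2+\left[\a-\b+(\a+\b+2)x\right]D,$$
the coefficients with $i\ge1$ do not depend on $n$ and those with $i=0$ do not
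depend on $x$. They computed all coefficients. They also showed that the sums
multiplying $M$, $N$ and $MN$ have order $2\b+4$, $2\a+4$ and $2\a+2\b+6$ if,
respectively, $\b$, $\a$ or both are integers. If an endpoint with a noninteger
exponent carries a mass, then (\ref{DV}) has infinite order.

The integer case has been studied in detail since then. In \cite{Bav}
H.~Bavinck factorized the three operators and in \cite{Markett} C.~Markett
found elementary expressions for them. Equations of finite order for weights
which also contain derivatives of $\delta(x\pm1)$ were obtained by
F.A.~Gr\"unbaum and M.~Yakimov \cite{GY}, P.~Iliev \cite{Iliev} and
A.J.~Dur\'an and M.D.~de~la~Iglesia \cite{DdI}. The converse question is the
Bochner--Krall problem: which orthogonal polynomials are eigenfunctions of a
differential operator of finite order? In \cite{KL} K.H.~Kwon and D.W.~Lee
answered it for positive measures with compact support, and in \cite{CS}
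K.~Castillo and B.~Shapiro answered it in general. Their results show that a
mass can only occur at an endpoint with a nonnegative integer exponent. So for
almost all parameters Koornwinder's polynomials lie outside this theory.

In this paper we remove the integrality condition, both from the equation and
from the classification, by admitting derivatives of real order. First we sum
the three series in (\ref{DV}) for all $\a$ and $\b$. Then we solve the
corresponding Bochner--Krall problem for eigenvalues of noninteger growth. Its
positive solutions are precisely the measures (\ref{weight}), with the full
range of the four parameters.

Products of a left and a right fractional derivative having classical Jacobi
polynomials (times a power of $1\pm x$) as eigenfunctions are known; see
M.~Zayernouri and G.E.~Karniadakis \cite{ZK} and S.~Chen, J.~Shen and
L.-L.~Wang \cite{CSW}. We know of no earlier result of this kind for weights
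with masses, and of no converse. The treatment of ordinary differential
operators in \cite{CS} uses that a sufficiently high commutator of the operator
with $x$ vanishes, an idea going back to \cite{DG}. This fails for fractional
operators. Instead we will study a formal symbol of the operator and the
analytic continuation of a Jost solution of the recurrence relation.

\section{The main results}

For real $\mu$ and any nonnegative integer $k>\mu$ the Riemann--Liouville
derivatives on $(-1,1)$ are
$$D_{-1}^{\mu}f(x)=D^k\int_{-1}^x\frac{(x-y)^{k-\mu-1}}{\G(k-\mu)}f(y)\,dy,\quad
D_{1}^{\mu}f(x)=(-D)^k\int_x^1\frac{(y-x)^{k-\mu-1}}{\G(k-\mu)}f(y)\,dy.$$
In a product of operators a function stands for multiplication by that
function. For $c=\pm1$, $p>0$ and real $q$ we consider the Erd\'elyi--Kober
operator
$$E_c(p,q)=|x-c|^{1-q}D_c^{p-q}|x-c|^{p-1},$$
which has base point $c$ and order $p-q$. It acts on polynomials by
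\begin{equation}\label{E}
E_c(p,q)(x-c)^k=\frac{\G(k+p)}{\G(k+q)}(x-c)^k,\quad k=0,1,2,\ldots.
\end{equation}
A {\em fractional differential operator} is a finite sum of terms
$f(x)E^{(1)}E^{(2)}\cdots E^{(k)}$, where $k\ge0$, $f$ is a polynomial and each
$E^{(i)}$ is one of the operators $E_c(p,q)$. We call it {\em balanced} if in
every term the total order at $1$ and the total order at $-1$ differ by an
integer. As operators we have $E_c(p,q)(x-c)=(x-c)E_c(p+1,q+1)$ and
$2D=E_{-1}(1,0)-E_1(1,0)$. Hence the fractional differential operators form an
algebra, and the balanced ones form a subalgebra which contains all
differential operators with polynomial coefficients. Both algebras are
invariant under the reflection $x\mapsto-x$.

For $a,b>0$ we write
$$T^{a,b}=(1+x)^{-a}D_{-1}^b(1+x)^{a+b}D_1^a(1-x)^a
=E_{-1}(a+b+1,a+1)E_1(a+1,1).$$

\begin{theorem}\label{th1}
Let $\a>-1$ and $\b>-1$. The operators
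\begin{align*}
L_1&=(1+x)(1-x)^{-\a}D_1^{\b+2}(1-x)^{\a+\b+2}D_{-1}^{\b+2}(1+x)^{\b+1},\\
L_2&=(1-x)(1+x)^{-\b}D_{-1}^{\a+2}(1+x)^{\a+\b+2}D_1^{\a+2}(1-x)^{\a+1},\\
L_3&=(x^2-1)\,D\,T^{\b+1,\a+1}\,D\,T^{\a+1,\b+1}
\end{align*}
are balanced, and on polynomials the coefficients of (\ref{DV}) satisfy
$$\sum_{i=1}^{\infty}a_iD^i=-\frac{\G(\a+1)\,L_1}{\G(\b+3)\G(\a+\b+2)},\qquad
\sum_{i=1}^{\infty}b_iD^i=-\frac{\G(\b+1)\,L_2}{\G(\a+3)\G(\a+\b+2)},$$
$$\sum_{i=1}^{\infty}c_iD^i=
-\frac{(\a+\b+2)\,L_3}{(\a+1)(\b+1)\G(\a+\b+2)\G(\a+\b+4)}.$$
\end{theorem}

The orders of the derivatives in $L_1$, $L_2$ and $L_3$ add up to $2\b+4$,
$2\a+4$ and $2\a+2\b+6$. In this sense the orders found in \cite{KK} hold for
all values of the parameters. For integer $\a$ and $\b$ we recover the
operators of \cite[Theorem 2.1]{Markett}.

Now let $u$ be a real linear functional on the polynomials which is
quasi-definite. This means that it has monic orthogonal polynomials $p_n$ with
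$\uu{p_n^2}\ne0$ for all $n$. They satisfy
\begin{equation}\label{rec}
xp_n=p_{n+1}+B_np_n+C_np_{n-1},\qquad p_{-1}=0,\qquad C_n\ne0\;\textrm{ for }n\ge1.
\end{equation}
We say that $u$ is {\em of Jacobi type with exponents $\a,\b$} if there are a
constant $K\ne0$ and a positive integer $m>\max(-\a,-\b)$ such that
\begin{equation}\label{type}
\uu{(1-x^2)^mf}=K\int_{-1}^1f(x)(1-x)^{\a+m}(1+x)^{\b+m}\,dx
\end{equation}
for all polynomials $f$. So $u$ is the weight $K(1-x)^{\a}(1+x)^{\b}$,
regularized if necessary, plus a finite linear combination of $\delta(x\pm1)$
and their derivatives.

\begin{theorem}\label{th2}
For a real quasi-definite functional $u$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a balanced operator $L$ such that $Lp_n=\La_np_n$ for all
$n$ and $\La_n\sim n^{\nu}$, where $\nu>0$ is not an integer.
\item[(ii)] There is a balanced operator $L$ such that $Lp_n=\La_np_n$ for all
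$n$ with unbounded $\La_n$, and $B_n\to0$, $C_n\to\frac14$.
\item[(iii)] The functional $u$ is of Jacobi type with real exponents
$\a,\b\notin\{-1,-2,-3,\ldots\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Consider a positive measure on the real line with finite moments and infinite
support.
\begin{enumerate}
\item[(a)] Its orthogonal polynomials have property (i) if and only if it is a
constant multiple of (\ref{weight}) for some $\a,\b>-1$ and $M,N\ge0$.
\item[(b)] Suppose that its support is compact, with smallest accumulation
point $-1$ and largest accumulation point $1$. Then its orthogonal polynomials
are eigenfunctions of a balanced operator with unbounded eigenvalues if and
only if it is a constant multiple of (\ref{weight}) for some $\a,\b>-1$ and
$M,N\ge0$.
\end{enumerate}
\end{corollary}

Finally we will show that these statements are false for arbitrary fractional
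differential operators.

\begin{theorem}\label{th3}
The polynomials orthogonal on $[-1,1]$ with respect to the weight function
$$(1-x)^{1/3}(1+x)^{2/3}+(1-x)^{2/3}(1+x)^{1/3}$$
are eigenfunctions of a fractional differential operator with eigenvalues
$\La_n\sim n^{1/2}$.
\end{theorem}

\section{The classical Jacobi polynomials}

We collect the formulas for the Jacobi polynomials that will be needed. The
standard ones are in \cite{Szego}. Let $a,b>-1$ and write $P_n=P_n^{(a,b)}$.
We have
\begin{equation}\label{defJac}
P_n(x)=\G(n+a+1)\sum_{k=0}^n\frac{(n+a+b+1)_k}{k!\,(n-k)!\,\G(k+a+1)}
\left(\frac{x-1}{2}\right)^k=(-1)^nP_n^{(b,a)}(-x).
\end{equation}
Together with (\ref{E}) this gives Bateman's formulas (see also \cite{CSW})
\begin{align*}
E_1(a+1,a-\mu+1)P_n&=\frac{\G(n+a+1)}{\G(n+a-\mu+1)}P_n^{(a-\mu,b+\mu)},\\
E_{-1}(b+1,b-\mu+1)P_n&=\frac{\G(n+b+1)}{\G(n+b-\mu+1)}P_n^{(a+\mu,b-\mu)}.
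\end{align*}
Applying one after the other we find for $-b-1<\mu<a+1$
\begin{equation}\label{Gmu}
E_{-1}(b+\mu+1,b+1)E_1(a+1,a-\mu+1)P_n=G_{\mu}(n)P_n,
\end{equation}
where
$$G_{\mu}(n)=\frac{\G(n+a+1)\G(n+b+\mu+1)}{\G(n+a-\mu+1)\G(n+b+1)}\sim n^{2\mu}.$$
The operator in (\ref{Gmu}) is balanced. So is its inverse, since
$E_c(p,q)^{-1}=E_c(q,p)$ for $q>0$. Let $\cD$ be the algebra of functions of
$n$ generated by these $G_{\mu}$ and their reciprocals. Then for every
$g\in\cD$ the operator $g(\cN)$ defined by $g(\cN)P_n=g(n)P_n$ is balanced.
Note that
\begin{equation}\label{inD}
G_{(a-b)/2}(n)=\frac{\G(n+a+1)}{\G(n+b+1)},\qquad
\frac{G_{(a-b+1)/2}(n)}{G_{(a-b)/2}(n)}=n+\frac{a+b+1}{2}.
\end{equation}
In particular $\cD$ contains all polynomials in $n$.

In the rest of this section let $a,b>0$ and $s=a+b$. Bateman's formulas also
give
\begin{equation}\label{T}
T^{a,b}P_n=\frac{\G(n+s+1)}{n!}P_n^{(b,a)}.
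\end{equation}
For $n\ge1$ put
$$e_1=\frac{2}{(2n+s+1)(2n+s+2)},\quad e_2=\frac{2(b-a)}{(2n+s)(2n+s+2)},\quad
e_3=\frac{2(n+a)(n+b)}{(2n+s)(2n+s+1)}.$$
The two classical structure relations read
\begin{align*}
(1-x^2)DP_n&=-(n+s+1)\left[n(n+1)e_1P_{n+1}+ne_2P_n-e_3P_{n-1}\right],\\
P_n^{(b,a)}&=D\left[(n+s+1)e_1P_{n+1}^{(b,a)}+e_2P_n^{(b,a)}
-\frac{e_3}{n+s}P_{n-1}^{(b,a)}\right].
\end{align*}
If we apply $DT^{a,b}$ to the first one and use (\ref{T}) and the second one,
we obtain
\begin{equation}\label{DT}
DT^{a,b}(1-x^2)DP_n=-\frac{\G(n+s+2)}{(n-1)!}P_n^{(b,a)},\quad n=1,2,3,\ldots.
\end{equation}

The Rodrigues formula and integration by parts yield for $\delta>-1$
\begin{equation}\label{int}
\int_{-1}^1(1-x)^{\delta}(1+x)^bP_n(x)\,dx=
2^{\delta+b+1}\G(\delta+1)\frac{(a-\delta)_n\,\G(n+b+1)}{n!\,\G(n+b+\delta+2)}.
\end{equation}
Now define
$$\omega_+(n)=\frac{\G(n+b+1)}{\G(n+s+1)},\qquad
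\omega_-(n)=(-1)^n\frac{\G(n+a+1)}{\G(n+s+1)}.$$
The balanced operators $Z_{\pm}=(x\pm1)D-\cN$ satisfy
\begin{equation}\label{Z}
Z_{\pm}P_n=\sum_{k=0}^{n-1}(2k+s+1)\frac{\omega_{\pm}(n)}{\omega_{\pm}(k)}P_k.
\end{equation}
Indeed, for $k<n$ integration by parts and orthogonality give
$$\int_{-1}^1(1+x)P_n'P_k(1-x)^a(1+x)^b\,dx
=2aP_k(1)\int_{-1}^1P_n(1-x)^{a-1}(1+x)^b\,dx.$$
By (\ref{int}) this equals $2^{s+1}\G(k+a+1)\omega_+(n)/k!$, while the squared
norm of $P_k$ is $2^{s+1}\G(k+a+1)\omega_+(k)/(k!\,(2k+s+1))$. This proves
(\ref{Z}) for $Z_+$, and reflection gives it for $Z_-$. These are essentially
the $\cD$-operators of A.J.~Dur\'an \cite{Duran}.

\section{The equation for the generalized Jacobi polynomials}

In this section we prove Theorem \ref{th1}. As in \cite{Bav} and
\cite{Markett} we compare both sides on a basis of eigenfunctions. We use the
following results of \cite[sections 2, 5 and 7]{KK}. First,
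$a_i(\a,\b,x)=(-1)^ib_i(\b,\a,-x)$ for $i\ge1$, and $c_1=0$. Second,
$$\sum_{i=0}^{\infty}b_iD^i\left[(1-x)P_{n-1}^{(\a+2,\b)}\right]=0\quad(n\ge1),
\qquad
\sum_{i=0}^{\infty}c_iD^i\left[(1-x^2)DP_{n-1}^{(\a+1,\b+1)}\right]=0\quad(n\ge2),$$
where
\begin{align*}
b_0&=\frac{\G(\b+1)}{\G(\a+3)\G(\a+\b+2)}\cdot
\frac{\G(n+\a+2)\G(n+\a+\b+2)}{\G(n)\G(n+\b)},\\
c_0&=\frac{\a+\b+2}{(\a+1)(\b+1)\G(\a+\b+2)\G(\a+\b+4)}\cdot
\frac{\G(n+\a+\b+3)\G(n+\a+\b+2)}{\G(n-1)\G(n)}.
\end{align*}

We have $L_2=(x-1)E_{-1}(\a+\b+3,\b+1)\,D\,E_1(\a+2,1)$. So $L_2$ is balanced
and annihilates the constants. From the definition of $L_2$ and (\ref{Gmu})
with $a=\mu=\a+2$ and $b=\b$ we get
$$L_2\left[(1-x)P_{n-1}^{(\a+2,\b)}\right]=
\frac{\G(n+\a+2)\G(n+\a+\b+2)}{\G(n)\G(n+\b)}(1-x)P_{n-1}^{(\a+2,\b)}.$$
This proves the formula containing $L_2$. The one containing $L_1$ follows by
reflection.

The two factors $T$ in $L_3$ have total order $\a+\b+2$ at each base point, so
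$L_3$ is balanced. It annihilates $1$ and $x$, because $T^{a,b}$ preserves the
degree. By (\ref{DT}) and (\ref{T}) the polynomial
$(1-x^2)DP_{n-1}^{(\a+1,\b+1)}$, $n\ge2$, is an eigenfunction of $L_3$ with
eigenvalue
$$\frac{\G(n+\a+\b+3)}{(n-2)!}\cdot\frac{\G(n+\a+\b+2)}{(n-1)!}.$$
Comparison with $c_0$ completes the proof of Theorem \ref{th1}.

\section{Some asymptotic expansions}

Let $\HH$ be the field of formal series $\sum h_{\g}n^{\g}$ with complex
coefficients and real exponents, of which only finitely many exceed any given
number. All series in powers of $n$ below satisfy this condition on the
exponents. The largest exponent is called the degree, and $\deg0=-\infty$. The
derivation $\partial=d/dn$ and the shifts $n\mapsto n+j$ act on $\HH$.

By a Gamma term we mean a rational function of $n$ times a finite product of
quotients $\G(n+p)/\G(n+q)$ with real $p$ and $q$. Let $\cG$ be the ring of
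finite sums of Gamma terms, where two sums are identified if they agree at all
large integers. By Stirling's series every such sum has an asymptotic expansion
in $\HH$, which is valid uniformly as $n\to\infty$ in the right half-plane.

\begin{lemma}\label{lem1}
An element of $\cG$ with zero expansion is zero. Hence $\cG$ and its field of
fractions may be regarded as subsets of $\HH$.
\end{lemma}

\begin{proof}
Take a counterexample $g$ with the least number of Gamma terms. After dividing
by one of them we may assume that one term equals $1$. The difference
$h(n+1)-h(n)$ of a Gamma term $h$ is again a Gamma term. So $g(n+1)-g(n)$ has
fewer terms and zero expansion, and therefore it vanishes at all large integers.
Thus $g$ is eventually constant, and the constant is zero.
\end{proof}

From now on we write
$$t=x-1,\qquad\theta=tD,\qquad\zeta=\frac{x-1}{x+1}=\frac{t}{t+2}.$$
Let $\cK$ be the ring spanned by the functions $t^i\zeta^{\delta}$ on $t>0$,
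with $i\in\{0,1,2,\ldots\}$ and real $\delta$. Let $\cK_0$ be the subring
spanned by those for which $2\delta$ is an integer. Both rings contain
$1/t=(\zeta^{-1}-1)/2$, and both are stable under $\theta$, since
$\theta\zeta=\zeta(1-\zeta)$. An element of $\cK$ has a Laurent expansion at
$t=\infty$, with which we identify it. It also has an expansion in increasing
real powers of $t$ at $t=0$.

\begin{lemma}\label{lem2}
Let $L$ be a fractional differential operator and write
$Lt^n=\sum_j\ell_j(n)t^{n-j}$. Then $\ell_j\in\cG$, and the symbol
$\sigma=\sum_j\ell_j(n)t^{-j}$ has the form
$$\sigma=\sum_{\g}\sigma_{\g}(t)n^{\g},$$
where $\sigma_{\g}$ is a finite linear combination of functions
$t^i\zeta^{\delta}$ with $i\ge0$ and $\delta\ge\delta_0$. The number $\delta_0$
does not depend on $\g$. If $L$ is balanced, then
$\sigma_{\g}\zeta^{\g/2}\in\cK_0$.
\end{lemma}

\begin{proof}
Put $g(n)=\G(n+p)/\G(n+q)$ and $\mu=p-q$. The symbol of $E_1(p,q)$ is $g(n)$.
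For $E_{-1}(p,q)$ we expand $t^n$ in powers of $t+2$, apply (\ref{E}) and
expand in powers of $t$ again. This gives
$\ell_j(n)=2^j\binom{n}{j}\nabla^jg(n)$, where $\nabla g(n)=g(n)-g(n-1)$. For
$n^{[\mu]}=\G(n+1)/\G(n+1-\mu)$ we have $\nabla n^{[\mu]}=\mu(n-1)^{[\mu-1]}$,
so that
\begin{equation}\label{fall}
\binom{n}{j}\nabla^jn^{[\mu]}=\binom{\mu}{j}n^{[\mu]}.
\end{equation}
In $\HH$ we can write $g=\sum_{k\ge0}g_kn^{[\mu-k]}$ with constants $g_k$. Since
$1+2/t=1/\zeta$, the symbol of $E_{-1}(p,q)$ is
$\sum_{k\ge0}g_k\zeta^{k-\mu}n^{[\mu-k]}$.

If $L'$ and $L''$ have symbols $\sigma'$ and $\sigma''$, then $L'L''$ has
$\ell_j(n)=\sum_i\ell''_i(n)\ell'_{j-i}(n-i)$, and its symbol is
$\sum_{k\ge0}(\partial^k\sigma')(\theta^k\sigma'')/k!$. Consider a product of
operators $E_c(p,q)$ with total orders $\mu_1$ at $1$ and $\mu_{-1}$ at $-1$. By
induction its symbol contains only terms
$\zeta^{k-\mu_{-1}}n^{\mu_1+\mu_{-1}-l}$ with integers $k,l\ge0$, and finitely
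many for each $l$. Multiplication on the left by a polynomial multiplies the
symbol by that polynomial. All assertions follow.
\end{proof}

\section{The existence of the fractional differential equation}

We prove that (iii) implies (i). The construction is an adaptation of the
method of $\cD$-operators in \cite{Duran} and \cite{DdI}. Assume (\ref{type})
and use the notation of section 3 with $a=\a+m$ and $b=\b+m$. The polynomials
$$q_i=(1-x)^{i-1}(1+x)^m,\qquad q_{m+i}=(1+x)^{i-1}(1-x)^m,\qquad i=1,\ldots,m,$$
form a basis of the polynomials of degree less than $2m$. Put
$\psi_i(n)=\uu{q_iP_n}$. Let $(\omega_i,Z_i)$ stand for $(\omega_+,Z_+)$ if
$i\le m$ and for $(\omega_-,Z_-)$ if $i>m$.

First we show that $\psi_i/\omega_i\in\cD$. Let $i\le m$. Since
$\delta=\a+i-1$ is not a negative integer, the functional
$f\mapsto K\int_{-1}^1(1-x)^{\delta}(1+x)^bf\,dx$ is defined by analytic
continuation in $\delta$. It agrees with $f\mapsto\uu{q_if}$ on the multiples
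of $(1-x)^m$, so the two differ by a linear combination of the $f^{(k)}(1)$,
$k<m$. As $a-\delta$ is a positive integer, (\ref{int}) is a polynomial in $n$
times $\omega_+(n)$. By (\ref{defJac}) each $P_n^{(k)}(1)$ is a polynomial in
$n$ times $\G(n+a+1)/n!=G_a(n)\omega_+(n)$. This settles $i\le m$. For $i>m$
we use reflection and (\ref{inD}), with $G_aG_{(a-b)/2}^{-2}$ in the place of
$G_a$.

For $n\ge2m$ consider
$$\Psi(n)=\left(\frac{\psi_i(n-j)}{\omega_i(n)}\right)_{i,j=1}^{2m},\qquad
\tau(n)=\det\Psi(n).$$
Every $P_l$ with $l\ge n-2m$ is $u$-orthogonal to the multiples of $(1-x^2)^m$
of degree less than $n$. So a linear combination of such $P_l$ is
$u$-orthogonal to all polynomials of degree less than $n$ as soon as it is
$u$-orthogonal to $q_1,\ldots,q_{2m}$. Since $u$ is quasi-definite, this cannot
happen for a nonzero combination of $P_{n-1},\ldots,P_{n-2m}$. Hence
$\tau(n)\ne0$. For the same reason the $u$-orthogonal projection $\Pi_n$ onto
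the polynomials of degree less than $n$ is given by
\begin{equation}\label{proj}
\Pi_nP_l=\sum_{i,j=1}^{2m}\left(\Psi(n)^{-1}\right)_{ji}
\frac{\psi_i(l)}{\omega_i(n)}P_{n-j},\qquad l\ge n-2m.
\end{equation}

Let $\cD'$ be the algebra generated by $\cD$ and the rational functions. It is
stable under integer shifts and contains the entries of $\Psi$. By Lemma
\ref{lem1} the degree of $\tau$ is finite. Choose $\mu\in[0,1)$ such that
$2\mu+2\deg\tau$ is not an integer. For a polynomial $\pi$ define
$$\La(n)=\pi(n)G_{\mu}(n)\tau(n)\tau(n+1)$$
and
$$\chi_{ij}(k)=-\frac{\La(k+j)-\La(k+j-1)}{2k+s+1}
\left(\Psi(k+j)^{-1}\right)_{ji}\frac{\omega_i(k)}{\omega_i(k+j)}.$$
Both $\La(k+j)$ and $\La(k+j-1)$ contain the factor $\tau(k+j)$. So
$\chi_{ij}(k)$ is a combination of $\pi(k+j)$ and $\pi(k+j-1)$ with
coefficients in $\cD'$ that do not depend on $\pi$. Therefore we can choose
$\pi$ in such a way that $\La$ and all $\chi_{ij}$ belong to $\cD$ and vanish
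at $0,1,\ldots,2m-1$, and that $\La(n)\sim n^{\nu}$ with $\nu>0$. By the choice
of $\mu$ this $\nu$ is not an integer.

Define the linear operator $L$ by $Lp_n=\La(n)p_n$. Then
$L=\sum_{n\ge2m}(\La(n)-\La(n-1))(1-\Pi_n)$, so that
$$LP_l=\La(l)P_l-\sum_{n=2m}^l(\La(n)-\La(n-1))\Pi_nP_l.$$
Let $k<l$. By (\ref{proj}) only the terms $n=k+j$ with $1\le j\le2m$ contribute
to the coefficient of $P_k$. We may include those with $n>l$, since for them
(\ref{proj}) still holds and $\Pi_nP_l=P_l$ does not contain $P_k$. If
$k+j<2m$, then $\chi_{ij}(k)=0$. So this coefficient equals
$(2k+s+1)\sum_{i,j}\chi_{ij}(k)\psi_i(l)/\omega_i(k)$. In view of (\ref{Z})
this means that
$$L=\La(\cN)+\sum_{i,j=1}^{2m}\chi_{ij}(\cN)\,Z_i\,\frac{\psi_i}{\omega_i}(\cN).$$
Hence $L$ is balanced, which proves (i).

\section{The recurrence coefficients}

Let $L$ be a fractional differential operator such that $Lp_n=\La_np_n$ for all
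$n$, with unbounded $\La_n$. In this section we show that (i) implies (ii), and
that (ii) implies
\begin{equation}\label{rate}
B_n=O(n^{-2}),\qquad C_n=\textstyle\frac14+O(n^{-2}).
\end{equation}

Since $L$ does not raise the degree, we have $\ell_j=0$ for $j<0$ and
$\La_n=\ell_0(n)$. We write $\La=\ell_0$ and normalize $L$ so that
$\La\sim n^{\nu}$, where $\nu>0$. Put $p_n=t^n\Phi(n)$ with
$\Phi(n)=\sum_{j\ge0}\phi_j(n)t^{-j}$ and $\phi_0=1$. Then
$$(\La(n)-\La(n-j))\phi_j(n)=\sum_{i<j}\phi_i(n)\ell_{j-i}(n-i).$$
So each $\phi_j$ belongs to the field of fractions of $\cG$. By (\ref{rec}) the
same holds for $B(n)=B_n$ and $C(n)=C_n$. (For differential operators this is
the first step in \cite{CS}.) By Lemma \ref{lem1} we have $C\ne0$ in $\HH$.

We now compute with formal Laurent series in $1/t$ over $\HH$. Put
$$\rho=\frac{t\,\Phi(n+1)}{\Phi(n)},\qquad Y=n+\frac{\theta\Phi}{\Phi},\qquad
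H=\frac{\theta\rho}{\rho}.$$
The first two series represent $p_{n+1}/p_n$ and $\theta p_n/p_n$. From
(\ref{rec}) we obtain
\begin{equation}\label{ric}
\rho(n)+\frac{C(n)}{\rho(n-1)}=t+1-B(n).
\end{equation}
Further $Y(n+1)-Y(n)=H$, which implies
\begin{equation}\label{EM}
\partial Y=\frac{\partial}{e^{\partial}-1}H
=H-\frac12\partial H+\frac1{12}\partial^2H-\cdots.
\end{equation}
The eigenvalue equation reads
$\sum_{\g}\sigma_{\g}\Phi^{-1}(n+\theta)^{\g}\Phi=\La$, where
$(n+\theta)^{\g}t^{-j}=(n-j)^{\g}t^{-j}$. Define $W_k$ by
$$\sum_{k\ge0}W_k\frac{h^k}{k!}=\exp\sum_{j\ge2}(\theta^{j-1}Y)\frac{h^j}{j!}.$$
Then $W_0=1$, $W_1=0$ and $W_k$ is a polynomial of degree at most $k/2$ in
$\theta Y,\theta^2Y,\ldots$. For a nonnegative integer $\g$ Taylor's formula
gives
$$\Phi^{-1}(n+\theta)^{\g}\Phi=(\theta+Y)^{\g}1
=\sum_{k\ge0}\binom{\g}{k}Y^{\g-k}W_k.$$
The outer members are equal for all real $\g$, if $Y^{\g}=n^{\g}(Y/n)^{\g}$ is
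defined by the binomial series. Indeed, $Y-n=O(1/t)$, so after division by
$n^{\g}$ the coefficient of each monomial in $1/t$ and $n$ is on both sides a
finite sum and a polynomial in $\g$. Hence
\begin{equation}\label{WKB}
\sum_{\g}\sigma_{\g}\sum_{k\ge0}\binom{\g}{k}Y^{\g-k}W_k=\La.
\end{equation}

\subsection*{Bounded recurrence coefficients}

Suppose that $B$ and $C$ have degree at most zero, and call their limits
$B_{\infty}$ and $C_{\infty}$. Solving (\ref{ric}) in powers of $1/t$ we see
that all exponents of $n$ in $\rho$ lie in the additive monoid generated by
$-1$ and the exponents of $B$ and $C$. This monoid has finitely many elements
above any given number. So we may order $\rho$, $H$ and $Y$ by powers of $n$,
and (\ref{ric}) and (\ref{EM}) give
$$Y=\sum_{\g\le1}y_{\g}(t)n^{\g},\qquad
y_1=\frac{t}{\sqrt{(x-B_{\infty})^2-4C_{\infty}}}.$$
The term $(\g,k)$ in (\ref{WKB}) has degree at most $\g-k/2$ in $n$. Therefore
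$\nu$ is the largest exponent in $\sigma$, and
\begin{equation}\label{top}
\sigma_{\nu}y_1^{\nu}=1.
\end{equation}
For $\g<1$ the coefficient of $n^{\nu-1+\g}$ in (\ref{WKB}) expresses
$\nu y_{\g}/y_1$ as a polynomial in $1/y_1$, the functions
$\sigma_{\g'}y_1^{\g'}$ and the functions $\theta^jy_{\g''}$ with $\g''>\g$. By
induction and Lemma \ref{lem2} we conclude:
\begin{equation}\label{inK}
\begin{array}{l}
\textrm{if $y_1=1$ or $y_1=\zeta^{1/2}$, then all $y_{\g}$ belong to $\cK$;}\\
\textrm{if $y_1=\zeta^{1/2}$ and $L$ is balanced, then all $y_{\g}$ belong to $\cK_0$.}
\end{array}
\end{equation}

\subsection*{Two scaling lemmas}

We will examine (\ref{WKB}) on the scale $t\approx n^{\kappa}$, $\kappa\ne0$,
in the following two situations.
\begin{enumerate}
\item[(A)] $\kappa>0$. All series are expanded in powers of $1/t$, and we put
$\lambda=1$.
\item[(B)] $\kappa<0$, the recurrence coefficients are bounded,
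$y_1=\zeta^{\varepsilon}$ with $\varepsilon\in\{0,\frac12\}$, and
$\lambda=1+\kappa\varepsilon>0$. The coefficients of the powers of $n$ belong
to $\cK$ and are expanded at $t=0$.
\end{enumerate}
The {\em height} of a monomial $t^{\delta}n^{\g}$ is $\g+\kappa\delta$. We write
$X\preceq w$ if all monomials of $X$ have height at most $w$. In that case the
{\em top part} $X_*$ is the sum of the monomials of height exactly $w$. In a
product the bounds add and the top parts multiply. The operator $\theta$ and
the shifts of $n$ preserve a bound, whereas $\partial$ and $\nabla$ lower it by
one.

Suppose that $Y\preceq\lambda$. Then $Y=n(1+X)$ in (A) and
$Y=n\zeta^{\varepsilon}(1+X)$ in (B), where $X\preceq0$ contains only negative
powers of $t$ in (A) and only negative powers of $n$ in (B). By the binomial
series $Y^{\g}\preceq\g\lambda$, with top part $Y_*^{\g}$. Moreover
$W_k\preceq k\lambda/2$, so for $k>0$ all heights in $Y^{\g-k}W_k$ are less
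than $\g\lambda$. By Lemma \ref{lem2} the number $\kappa\delta+\g\lambda$
exceeds a given bound for only finitely many monomials $t^{\delta}n^{\g}$ of
$\sigma$. Let $\eta(n)$ be the value of $Y_*$ at $t=2$. We obtain the following
fact.
\begin{quote}
$(*)$ Restrict the sum in (\ref{WKB}) to a set of exponents $\g$ on which
$\sigma_{\g}$ does not always vanish, and let $w$ be the maximum of
$\kappa\delta+\g\lambda$ over the corresponding monomials of $\sigma$. Then the
restricted sum is $\preceq w$, and at $t=2$ its top part is $P(\eta)$, where $P$
is a nontrivial finite linear combination of powers $\eta^{\g}$ with $\g$ in the
chosen set.
\end{quote}

\begin{lemma}\label{lem3}
In (A) or (B) suppose that $Y\preceq\lambda$ and that $\eta'(n)^2Q(n)=1$, where
$Q(n)=1+k_1n^{\kappa}+k_2n^{2\kappa}$ is not constant. Then $\nu$ is an
integer. If $\kappa<0$ and $k_2=0$, then $\kappa=-2$.
\end{lemma}

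\begin{proof}
The series $\eta$ is a primitive of $Q^{-1/2}$. So it converges, for small
positive $n$ in (A) and for large $n$ in (B), and it is not constant. Apply
$(*)$ to the whole sum. Since $P(\eta)\ne0$, we have $w=\nu$ and
$P(\eta)=n^{\nu}$. Regard $n=P(\eta)^{1/\nu}$ as a function of $\eta$. It
satisfies
\begin{equation}\label{ode}
\left(\frac{dn}{d\eta}\right)^2=Q(n).
\end{equation}
If $P$ had only one term, the left-hand side would be a multiple of a single
power of $n$, which $Q$ is not. So $P$ is an exponential sum in $\log\eta$ with
at least two terms. By Hadamard's factorization theorem it has a zero $\eta_0$
on the Riemann surface of the logarithm, say of order $k$. Continue (\ref{ode})
analytically towards $\eta_0$. There $n$ equals $(\eta-\eta_0)^d$ times a
nonvanishing analytic function, where $d=k/\nu>0$. In particular $n\to0$.

If $\kappa>0$, then $Q\to1$, so that $d=1$ and $\nu=k$.

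Let $\kappa<0$. We may assume that $k_1\ne0$, for otherwise we write $2\kappa$
as $\kappa$ in $Q$. Put $k_0=1$ and let $j\in\{1,2\}$ be the largest index with
$k_j\ne0$. Then
$$n^{-j\kappa}\left(\frac{dn}{d\eta}\right)^2=k_j+k_{j-1}n^{-\kappa}+\cdots,
\qquad k_jk_{j-1}\ne0.$$
The left-hand side is $(\eta-\eta_0)^{2d-2-j\kappa d}$ times a nonvanishing
analytic function, and it tends to $k_j$. Hence $2d-2-j\kappa d=0$, and the
left-hand side is analytic at $\eta_0$. The second term on the right now shows
that $-\kappa d=(2-2d)/j$ is a positive integer. As $d>0$, this forces $j=1$,
$d=\frac12$, $\kappa=-2$ and $\nu=2k$.
\end{proof}

Formula (\ref{EM}) gives no information on $y_0$. The next lemma deals with
this term.

\begin{lemma}\label{lem4}
In (B) suppose that $Y-y_0\preceq\lambda$. Then either $Y\preceq\lambda$, or
$\sigma$ is a polynomial in $n$.
\end{lemma}

\begin{proof}
If $Y\preceq\lambda$ fails, then the leading term $kt^{\delta}$ of $y_0$
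satisfies $\kappa(\delta-\varepsilon)>1$. Put $\kappa'=1/(\delta-\varepsilon)$
and $\lambda'=1+\kappa'\varepsilon=\kappa'\delta$. Then $0<\kappa'/\kappa<1$
and $\lambda'>0$. We now measure heights with $\kappa'$. A monomial
$t^{\delta'}n^{\g}$ of $Y-y_0$ satisfies $\g\le1$ and
$\g-1+\kappa(\delta'-\varepsilon)\le0$, so its new height is at most
$$\lambda'+(1-\kappa'/\kappa)(\g-1).$$
Hence $Y\preceq\lambda'$ with $Y_*=n(t/2)^{\varepsilon}+kt^{\delta}$, so that
$\eta=n+k'$ with $k'\ne0$. Moreover $Y$ has only finitely many monomials above
any given height.

This finiteness property is preserved by sums, products and $\theta$. So it
holds for $\La$ and for the part of the sum in (\ref{WKB}) with
$\g\in\{0,1,2,\ldots\}$, which consists of finitely many terms. Therefore it
holds for the remaining part. If $\sigma$ is not a polynomial in $n$, we apply
$(*)$ to this remaining part. We find that $P(n+k')$ is a finite sum of powers
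of $n$, where $P$ is a nontrivial combination of powers whose exponents are not
nonnegative integers. This is impossible: under analytic continuation
$P(n+k')$ is singular at $n=-k'$, whereas a finite sum of powers of $n$ is
not.
\end{proof}

\subsection*{The limits}

Now we prove that (i) implies (ii). Assume that $\nu$ is not an integer and put
$$\kappa=\max\left(\deg(B-1),\textstyle\frac12\deg C\right).$$
This number is finite because $C\ne0$. Write $B-1=kn^{\kappa}+\cdots$ and
$C=k'n^{2\kappa}+\cdots$ with $(k,k')\ne(0,0)$.

Suppose that $\kappa\ne0$. By (\ref{ric}) and induction on $j$ the coefficient
of $t^{-j}$ in $\rho/t$ has degree at most $j\kappa$. Thus $\rho\preceq\kappa$
and $H\preceq0$. (If $\kappa<0$, each power of $n$ occurs with finitely many
powers of $t$, so its coefficient belongs to $\cK$.) The top part of
(\ref{ric}) is $\rho_*+k'n^{2\kappa}/\rho_*=t-kn^{\kappa}$. Applying $\theta$
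we find
$$H_*^2\left[(t-kn^{\kappa})^2-4k'n^{2\kappa}\right]=t^2.$$
If $\kappa>0$, then (\ref{EM}) and $Y-n=O(1/t)$ give $Y\preceq1$. If
$\kappa<0$, then $B_{\infty}=1$, $C_{\infty}=0$ and $y_1=1$, and (\ref{EM})
gives $Y-y_0\preceq1$. Since $\nu$ is not an integer, $\sigma$ is not a
polynomial in $n$, and Lemma \ref{lem4} yields $Y\preceq1$ again. In both cases
$\partial Y_*=H_*$. So Lemma \ref{lem3} applies with
$Q=(1-\frac12kn^{\kappa})^2-k'n^{2\kappa}$ and shows that $\nu$ is an integer,
a contradiction.

Hence $\kappa=0$. So the limits exist and $(B_{\infty},C_{\infty})\ne(1,0)$.
By reflection also $(B_{\infty},C_{\infty})\ne(-1,0)$. By (\ref{top}) we have
$$\left[(x-B_{\infty})^2-4C_{\infty}\right]^{\nu/2}=(x-1)^{\nu}\sigma_{\nu}.$$
The right-hand side can be continued along every path which avoids $\pm1$. The
left-hand side is branched at each zero of the quadratic, even at a double
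zero. So these zeros lie in $\{-1,1\}$, and we have just excluded that they
coincide. Therefore $B_{\infty}=0$ and $C_{\infty}=\frac14$, which proves (ii).

\subsection*{The rate of convergence}

Next we assume (ii) and prove (\ref{rate}). Now $y_1=\zeta^{1/2}$. Put
$z=x-\sqrt{x^2-1}=x-t\zeta^{-1/2}$. The functions $z$, $1/z$ and
$1/(1-z^2)=\zeta^{1/2}/(2tz)$ belong to $\cK$. Let $A=\sqrt C=\frac12+\cdots$
in $\HH$ and define $r$ by $\rho(n)=A(n+1)(1+r(n))$. Then (\ref{ric}) becomes
\begin{equation}\label{ric2}
\frac{A(n)r(n-1)^2}{1+r(n-1)}+\left[A(n+1)r(n)-A(n)r(n-1)\right]=t+V(n),
\end{equation}
where $V(n)=1-B(n)-A(n)-A(n+1)$ has negative degree. Suppose that
$V=kn^{\kappa}+\cdots$ with $k\ne0$ and $-2<\kappa<0$. We are then in situation
(B) with $\lambda=1+\kappa/2$.

We claim that $r=\sum_{\g\le0}r_{\g}n^{\g}$ has coefficients in $\cK$ and that
$r\preceq\kappa/2$. The first term is $r_0=1/z-1$, and $r_0\sim\sqrt{2t}$ as
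$t\to0$. Let $\g<0$ and assume the claim for the sum $\tilde r$ of the terms
with exponent larger than $\g$. If $\tilde r$ is substituted into (\ref{ric2}),
then the expression in brackets is $\preceq\kappa/2-1<\kappa$ and the other
terms are $\preceq\kappa$. The term $r_{\g}n^{\g}$ adds
$\frac12(1-z^2)r_{\g}$ to the coefficient of $n^{\g}$ on the left, and later
terms add nothing. Since $1-z^2\sim2\sqrt{2t}$, we get $r_{\g}\in\cK$ and
$r_{\g}n^{\g}\preceq\kappa/2$. This proves the claim.

The top part of (\ref{ric2}) is $r_*^2=2(t+kn^{\kappa})$. Therefore
$H=\theta r/(1+r)\preceq\kappa/2$ and $H_*=t/r_*$. By (\ref{EM}) the series
$\tilde Y=Y-y_0$ satisfies $\tilde Y\preceq\lambda$, and at $t=2$ we have
$$(\partial\tilde Y_*)^2\left(1+\textstyle\frac12kn^{\kappa}\right)=1.$$
If $Y\preceq\lambda$, then Lemma \ref{lem3} gives the contradiction
$\kappa=-2$. Otherwise $\sigma$ is a polynomial in $n$ by Lemma \ref{lem4}.
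Since $\theta+Y=(\theta+\tilde Y)+y_0$ and $y_0\in\cK$, we can then write
$$\sum_{\g}\sigma_{\g}(\theta+Y)^{\g}=\sum_{\g}\tilde\sigma_{\g}(\theta+\tilde Y)^{\g}$$
with finitely many $\tilde\sigma_{\g}\in\cK$. So (\ref{WKB}) and $(*)$ hold for
$\tilde\sigma$ and $\tilde Y$. The proof of Lemma \ref{lem3} uses nothing else,
and we get the same contradiction.

Hence $\deg V\le-2$. By reflection $1+B(n)-A(n)-A(n+1)$ also has degree at most
$-2$. So $B$ and $A-\frac12$ have degree at most $-2$, which proves
(\ref{rate}).

\section{The weight function}

In this section we prove that (ii) implies (iii), and we deduce Corollary
\ref{cor}. We recover $u$ from a Jost solution in the usual way; see \cite{GC}
and \cite{DS}. To continue this solution beyond the unit circle we construct it
as a Laplace transform, a device known from potential scattering \cite{Martin}.

Let $\uu{1}=1$, $C_0=\frac14$ and $x=(z+1/z)/2$. The polynomials
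$\hat p_n=2^np_n$ solve
\begin{equation}\label{rec2}
f_{n+1}+2B_nf_n+4C_nf_{n-1}=2xf_n,\quad n=0,1,2,\ldots.
\end{equation}
For any solution put $\|f\|_n=|f_n|+(n+1)|f_n-f_{n-1}|$. If $x-1=O(l^{-2})$
and $n\le l$, then (\ref{rate}) gives
$f_{n+1}-2f_n+f_{n-1}=O((n+1)^{-2})(|f_n|+|f_{n-1}|)$. Since also $C_n\ne0$,
each of $\|f\|_n$ and $\|f\|_{n+1}$ is at most $1+O(1/(n+1))$ times the other.
So for every $K_1$ there is a $K_2$ such that
\begin{equation}\label{transfer}
l^{-K_2}\|f\|_0\le\|f\|_l\le l^{K_2}\|f\|_0\quad\textrm{if }\;l\ge2\;
\textrm{ and }\;|x-1|\le K_1l^{-2}.
\end{equation}

\subsection*{The Jost solution}

Put $v_1(n)=1-4C(n+1)$ and $v_2(n)=-2B(n)$. With $f_n=z^ng_n$ the relation
(\ref{rec2}) becomes
\begin{equation}\label{recg}
g_n-(1+z^2)g_{n+1}+z^2g_{n+2}=v_1(n)g_n+zv_2(n+1)g_{n+1}.
\end{equation}
For large $n$ the $v_i$ are quotients of elements of $\cG$, and they have
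degree at most $-2$. So they are analytic and $O(|n|^{-2})$ in a half-plane
$\mathrm{Re}\,n\ge R>0$. Laplace inversion along the line
$\mathrm{Re}\,n=R+1/\xi$ shows that
$$v_i(n)=\int_0^{\infty}e^{-n\xi}\hat v_i(\xi)\,d\xi\quad\textrm{with}\quad
|\hat v_i(\xi)|\le K_3\,\xi e^{R\xi}.$$
The sequence $g_n=1+\int_0^{\infty}e^{-n\xi}\hat g(\xi)\,d\xi$ solves
(\ref{recg}) for large $n$ if $\hat g$ is an exponentially bounded solution of
the Volterra equation
$$(1-e^{-\xi})(1-z^2e^{-\xi})\hat g=\hat v_1+\hat v_1*\hat g
+ze^{-\xi}\left(\hat v_2+\hat v_2*\hat g\right),$$
where $*$ denotes convolution on $[0,\xi]$. Let $\Omega$ be the complex plane
without the half-lines $(-\infty,-1]$ and $[1,\infty)$. For $z\in\Omega$ put
$$h(z)=\max_{0\le y\le1}\frac{1+|z|y}{|1-z^2y|}\ge1.$$
This function is locally bounded on $\Omega$. It stays bounded as $z\to\infty$
along a nonreal ray from the origin. It is $O(1/|1-z|)$ as $z\to1$ in a sector
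$|\arg(1-z)|\le\vartheta<\pi$.

For $0\le\xi'\le\xi$ we have $\xi'/(1-e^{-\xi})\le e^{\xi'}$. After division by
the factor in front of $\hat g$, the inhomogeneous term of the Volterra equation
is therefore at most $K_3he^{(R+1)\xi}$ and its kernel is at most
$K_3he^{(R+1)(\xi-\xi')}$ in absolute value. Successive approximations give a
solution which is analytic in $z\in\Omega$ and satisfies
$|\hat g(\xi)|\le K_3he^{(R+1+K_3h)\xi}$. Hence there is a constant $K_4$ such
that
$$|g_n(z)-1|\le\frac{K_4h(z)}{n}\quad\textrm{for }\;n\ge K_4h(z).$$
We extend $g_n$ to all $n\ge-1$ by solving (\ref{recg}) backwards. The
coefficients of this backward recursion are polynomials in $z$. So all $g_n$
are analytic in $\Omega$, and $g_{-1}$ grows at most like a power of $|z|$
along every nonreal ray. Near $z=1$ we have $x-1=O(|1-z|^2)$, and we can use
(\ref{transfer}) with $l$ of the order of $1/|1-z|$. It follows that $g_{-1}$
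and $g_0$ grow at most like a power of $1/|1-z|$ in the sectors above. By
reflection the corresponding bound holds at $z=-1$.

From now on $f_n=z^ng_n$ denotes this solution. The Wronskian
$f_n^{(1)}f_{n-1}^{(2)}-f_{n-1}^{(1)}f_n^{(2)}$ of two solutions of
(\ref{rec2}) is multiplied by $4C_n$ when $n$ is replaced by $n+1$. By
(\ref{rate}) the product $K_0=\prod_{n\ge0}4C_n$ converges and is not zero. For
small $z$ the maps $y\mapsto1/(2x-2B_n-4C_ny)$ are uniform contractions of the
disk $|y|\le\frac12$, so that $\hat p_{n-1}/\hat p_n\to z$ uniformly. The
Wronskian of $\hat p_n$ and $f_n$ now shows that
$$\lim_{n\to\infty}z^n\hat p_n(x)=F(z):=\frac{K_0\,g_{-1}(z)}{1-z^2}$$
uniformly for small $z$. In particular $F(0)=1$.

We have $\theta z/z=-\zeta^{1/2}$. So the Laurent coefficients of
$\theta p_n/p_n-ny_1$ converge to those of $\theta F/F$, which means that
$\theta F/F=y_0$. Here we use that $L$ is balanced: by (\ref{inK}) we have
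$y_0\in\cK_0$. Since
$$t=\frac{(1-z)^2}{2z},\qquad\zeta^{1/2}=\frac{1-z}{1+z},\qquad
\theta=-z\,\frac{1-z}{1+z}\,\frac{d}{dz},$$
the function $F'(z)/F(z)$ is rational, with finite poles at most at $0$ and
$\pm1$. There is no pole at $0$. Consequently
$$F(z)=(1-z)^{-\a-1/2}(1+z)^{-\b-1/2}e^{J(z)},\quad z\in\Omega,$$
with constants $\a,\b$ and a rational function $J$ which vanishes at $0$ and
has no poles outside $\{-1,1,\infty\}$. The constants $\a$ and $\b$ are real,
because $F$ is real for small real $z$. If $J$ had a pole, then $F$ would grow
faster than every power in an open set of directions at that pole. This
contradicts the bounds for $g_{-1}$. Hence $J=0$.

\subsection*{The computation of the functional}

The formal series $S_n=\sum_{k\ge0}\uu{y^k\hat p_n(y)}x^{-k-1}$, together with
$S_{-1}=2$, solve (\ref{rec2}), and $S_n=O(x^{-n-1})$. The same is true for
$2f_n/f_{-1}$. The difference of these solutions vanishes for $n=-1$. So it is
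$\hat p_n$ times a series independent of $n$. This series is $O(x^{-2n-1})$ for
all $n$, hence zero. Thus $S_0=2f_0/f_{-1}$.

As $F$ has no zeros, $S_0$ is analytic outside $[-1,1]$. It has continuous
boundary values on both sides of $(-1,1)$ and grows at most like a power at
$\pm1$. For $|z|=1$, $z\ne\pm1$, the Wronskian of $f_n(1/z)$ and $f_n(z)$ tends
to $1/z-z$. This gives
$$\frac{S_0(x-i0)-S_0(x+i0)}{2\pi i}=\frac{K_0}{2\pi\sqrt{1-x^2}\,F(z)F(1/z)}
=K(1-x)^{\a}(1+x)^{\b}$$
with $K\ne0$. For a polynomial $q$ we have
$\uu{(1-x^2)^mq}=\frac1{2\pi i}\oint(1-x^2)^mqS_0\,dx$. If $m$ is large, we can
contract the contour to $[-1,1]$, and we obtain (\ref{type}).

It remains to exclude negative integer exponents. By reflection it suffices to
consider $\a\in\{-1,-2,\ldots\}$. Let $P_n=P_n^{(a,b)}$ with $a=\a+m$ and
$b=\b+m$, and let $k_n$ be its leading coefficient. By (\ref{type}) we have
$$k_np_n=\sum_{j=0}^{2m}d_j(n)P_{n-j},\quad n\ge2m.$$
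Comparing the coefficients of $t^n,\ldots,t^{n-2m}$ we see that the $d_j$ have
asymptotic expansions in $\HH$. Put
$\psi(n)=\uu{(1-x)^{-\a-1}(1+x)^mP_n}$. As in section 6, $\psi(n)$ is a fixed
linear combination of the $P_n^{(k)}(1)$, $k<m$, plus $K$ times the constant
term of the Laurent expansion of (\ref{int}) at $\delta=-1$. That constant term
equals
$$2^bP_n(1)\left[\textrm{const}-\frac{\G'(n+a+1)}{\G(n+a+1)}
-\frac{\G'(n+b+1)}{\G(n+b+1)}\right].$$
Hence $\psi(n-j)+2^{b+1}KP_{n-j}(1)\log n$ has an expansion in $\HH$. By
orthogonality $\sum_jd_j(n)\psi(n-j)=0$ for large $n$. So both $k_np_n(1)$ and
$k_np_n(1)\log n$ have expansions in $\HH$, which is only possible if these
expansions are zero. Since $k_n$ is of the order of $2^n/\sqrt n$, the sequence
$\hat p_n(1)$ decays faster than every power of $n$. This contradicts
(\ref{transfer}) and completes the proof of Theorem \ref{th2}.

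Now we prove Corollary \ref{cor}. The measures (\ref{weight}) satisfy (iii),
hence (i). Conversely, let a positive measure satisfy one of the conditions of
Theorem \ref{th2}. By (ii) its support is compact. So (\ref{type}) extends from
polynomials to continuous functions. Away from $\pm1$ the measure therefore
equals $K(1-x)^{\a}(1+x)^{\b}dx$ on $(-1,1)$ and zero elsewhere. As it is finite
and positive, it is a multiple of (\ref{weight}) with $\a,\b>-1$ and $M,N\ge0$.
This proves (a). In (b) the recurrence coefficients are bounded. If $L$ exists,
they have expansions in $\HH$, so they converge. By the theorem of Blumenthal
and Weyl (see \cite{Chihara}) the set of accumulation points of the support is
then $[B_{\infty}-2\sqrt{C_{\infty}},B_{\infty}+2\sqrt{C_{\infty}}]$. Hence
$B_{\infty}=0$ and $C_{\infty}=\frac14$, and (ii) holds. This proves (b).

\section{Some remarks}

First we prove Theorem \ref{th3}. Our example consists of the numerator
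polynomials of $P_n=P_n^{(1/3,-1/3)}$; weight functions of such polynomials
were studied by C.C.~Grosjean in \cite{Grosjean}. For a polynomial $f$ let $Uf$
be the polynomial part of the Laurent series of $\zeta^{1/3}f$ at infinity.
Then $U^kf$ is the polynomial part of $\zeta^{k/3}f$. By the proof of Lemma
\ref{lem2}, in particular (\ref{fall}) with $\mu=-\frac13$, we have
$$U=E_{-1}(1,\textstyle\frac43)\,E_1(\frac43,1).$$
So $U$ is a fractional differential operator, with order $-\frac13$ at $-1$ and
order $\frac13$ at $1$. Put $q_n=(1-U)P_{n+1}$, a polynomial of degree $n$.

The function $1-\zeta^{1/3}$ is bounded outside $[-1,1]$ and vanishes at
infinity. Its jump across $(-1,1)$ is a multiple of the weight
$(1-x)^{1/3}(1+x)^{-1/3}$. So it is a multiple of the Stieltjes transform of
this weight, and orthogonality gives
$(1-\zeta^{1/3})P_{n+1}-q_n=O(x^{-n-2})$. Hence
$q_n/(1-\zeta^{1/3})=P_{n+1}+O(x^{-n-1})$, which implies
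$$\oint\frac{x^kq_n(x)}{1-\zeta^{1/3}}\,dx=0,\quad k=0,1,\ldots,n-1.$$
Now
$$\frac{1}{1-\zeta^{1/3}}=\frac{x+1}{2}\left(1+\zeta^{1/3}+\zeta^{2/3}\right),$$
and the jump of this function across $(-1,1)$ is a nonzero multiple of the
weight in Theorem \ref{th3}. So the $q_n$ are the orthogonal polynomials of that
weight.

Since $1-\zeta=2/(x+1)$, we have $\frac12(x+1)(1-U^3)f=f-f(-1)$. Let
$G_{1/4}(\cN)$ be the operator (\ref{Gmu}) with $a=\frac13$, $b=-\frac13$ and
$\mu=\frac14$, and define
$$L=(1-U)\,G_{1/4}(\cN)\,\frac{x+1}{2}\,(1+U+U^2).$$
The operator $G_{1/4}(\cN)$ maps constants to constants and $1-U$ annihilates
them. Therefore $Lq_n=G_{1/4}(n+1)q_n$, and $G_{1/4}(n+1)\sim n^{1/2}$. This
proves Theorem \ref{th3}.

The condition on $\nu$ in (i) and the condition on the limits in (ii) cannot be
dropped either. The powers of the operator $xD-\frac12D^2$ have the Hermite
polynomials as eigenfunctions, with eigenvalues $n^{\nu}$ for every positive
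integer $\nu$.

Two cases are not classified here. The first is that of unbalanced operators.
Section 7 uses balance only in the second line of (\ref{inK}), so (\ref{rate})
holds for every fractional differential operator with noninteger $\nu>0$, but we
do not have a list of the weights that occur. The second is that of an integer
$\nu$ when the recurrence coefficients do not tend to $0$ and $\frac14$. For
ordinary differential operators this case is covered by \cite{CS}. We do not
know whether fractional operators add further solutions there.

\begin{thebibliography}{99}
\bibitem{Bav} {\sc H. Bavinck :} {\em A note on the Koekoeks' differential
equation for generalized Jacobi polynomials.} Journal of Computational and
Applied Mathematics {\bf 115}, 2000, 87-92.
\bibitem{CS} {\sc K. Castillo \& B. Shapiro :} {\em The solution of the
Bochner--Krall problem.} arXiv:2611.11742, 2026.
\bibitem{CSW} {\sc S. Chen, J. Shen \& L.-L. Wang :} {\em Generalized Jacobi
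functions and their applications to fractional differential equations.}
arXiv:1407.8303, 2014.
\bibitem{Chihara} {\sc T.S. Chihara :} {\em An introduction to orthogonal
polynomials.} Gordon and Breach, New York, 1978.
\bibitem{DS} {\sc D. Damanik \& B. Simon :} {\em Jost functions and Jost
solutions for Jacobi matrices, II. Decay and analyticity.}
arXiv:math/0502487, 2005.
\bibitem{DG} {\sc J.J. Duistermaat \& F.A. Gr\"unbaum :} {\em Differential
equations in the spectral parameter.} Communications in Mathematical Physics
{\bf 103}, 1986, 177-240.
\bibitem{Duran} {\sc A.J. Dur\'an :} {\em Using $\cD$-operators to construct
orthogonal polynomials satisfying higher order difference or differential
equations.} arXiv:1302.0881, 2013.
\bibitem{DdI} {\sc A.J. Dur\'an \& M.D. de la Iglesia :} {\em Differential
equations for discrete Jacobi-Sobolev orthogonal polynomials.}
arXiv:1510.02570, 2015.
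\bibitem{GC} {\sc J.S. Geronimo \& K.M. Case :} {\em Scattering theory and
polynomials orthogonal on the real line.} Transactions of the American
Mathematical Society {\bf 258}, 1980, 467-494.
\bibitem{Grosjean} {\sc C.C. Grosjean :} {\em The weight functions, generating
functions and miscellaneous properties of the sequences of orthogonal
polynomials of the second kind associated with the Jacobi and the Gegenbauer
polynomials.} Journal of Computational and Applied Mathematics {\bf 16}, 1986,
259-307.
\bibitem{GY} {\sc F.A. Gr\"unbaum \& M. Yakimov :} {\em Discrete bispectral
Darboux transformations from Jacobi operators.} Pacific Journal of Mathematics
{\bf 204}, 2002, 395-431.
\bibitem{Iliev} {\sc P. Iliev :} {\em Krall-Jacobi commutative algebras of
partial differential operators.} arXiv:1011.2599, 2010.
\bibitem{KK} {\sc J. Koekoek \& R. Koekoek :} {\em Differential equations for
generalized Jacobi polynomials.} Journal of Computational and Applied
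Mathematics {\bf 126}, 2000, 1-31.
\bibitem{Koorn} {\sc T.H. Koornwinder :} {\em Orthogonal polynomials with
weight function $(1-x)^{\a}(1+x)^{\b}+M\delta(x+1)+N\delta(x-1)$.} Canadian
Mathematical Bulletin {\bf 27}, 1984, 205-214.
\bibitem{KL} {\sc K.H. Kwon \& D.W. Lee :} {\em Characterizations of
Bochner--Krall orthogonal polynomials of Jacobi type.} Constructive
Approximation {\bf 19}, 2003, 599-619.
\bibitem{Markett} {\sc C. Markett :} {\em The higher-order differential
operator for the generalized Jacobi polynomials -- new representation and
symmetry.} arXiv:1704.01764, 2017.
\bibitem{Martin} {\sc A. Martin :} {\em On the analytic properties of partial
wave scattering amplitudes obtained from the Schr\"odinger equation.} Il Nuovo
Cimento {\bf 14}, 1959, 403-425.
\bibitem{Szego} {\sc G. Szeg\H{o} :} {\em Orthogonal polynomials.} American
Mathematical Society Colloquium Publications {\bf 23}, Fourth edition,
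Providence, 1975.
\bibitem{ZK} {\sc M. Zayernouri \& G.E. Karniadakis :} {\em Fractional
Sturm--Liouville eigen-problems: theory and numerical approximation.} Journal
of Computational Physics {\bf 252}, 2013, 495-517.
\end{thebibliography}

\end{document}
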